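\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ua}{\underline{\alpha}}

\title{Barzilai--Borwein Methods without Line Search\\ under Kurdyka-{\L}ojasiewicz Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without a line search, the Barzilai--Borwein (BB) method is known to converge on a nonquadratic function only under strong convexity, at least near the solution. We remove this restriction. We consider gradient methods whose step sizes obey a max-type bound in terms of recent secant curvatures, and we apply the Kurdyka-{\L}ojasiewicz (KL) inequality once per window of iterations. If the step size and the step length are capped, every bounded BB sequence for a $C^2$ KL function has finite length and converges to a critical point. The caps can be chosen without any knowledge of the function, and no function values are used. Near a local minimizer, however degenerate, the cap on the step size alone suffices. Under the Polyak-{\L}ojasiewicz inequality the original BB method converges locally R-linearly. In general neither cap can be dropped. The theory also covers cyclic and retarded BB steps and the adaptive step of Malitsky and Mishchenko.
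\end{abstract}

\noindent\textbf{Keywords:} Barzilai--Borwein method, nonconvex optimization, nonmonotone methods, full convergence, KL property.

\noindent\textbf{MSC Classification:} 90C26, 90C30, 65K05.

\section{Introduction}

The gradient method of Barzilai and Borwein \cite{BB88} takes as its step size the reciprocal of the curvature observed along the previous step. It is often far faster than steepest descent, and it is now a standard part of solvers for large problems \cite{Birgin00}. Its objective values rise and fall. Following Raydan \cite{Raydan97}, it is therefore usually run under the nonmonotone line search of Grippo, Lampariello and Lucidi \cite{GLL86} (GLL for short).

Much less is known about the iteration itself. Burdakov, Dai and Huang \cite{BDH19} showed that it can cycle, and that a bound on the step length restores convergence for strongly convex functions. They observed good behavior on nonconvex problems too, but without a proof. Malitsky and Mishchenko \cite{MM20} left the nonconvex case open for their closely related step size. As far as we know, even local convergence of the BB method has been open at minimizers with a singular Hessian, and hence at all nonisolated minimizers. We give a convergence theory for these methods on nonconvex KL functions and identify the safeguards that it needs.

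\subsection{Related work}

Let $f:\R^n\to\R$ be twice continuously differentiable. We consider the iteration
\begin{equation}\label{iter}
x^{k+1}=x^k-\alpha_kg^k,\qquad g^k:=\nabla f(x^k),\quad \alpha_k>0,
\end{equation}
and write
\[
s^k:=x^{k+1}-x^k,\qquad y^k:=g^{k+1}-g^k,\qquad \kappa_k:=\langle s^k,y^k\rangle/\|s^k\|^2 .
\]
The long BB step is $\alpha_k=1/\kappa_{k-1}$, and the short one is $\alpha_k=\langle s^{k-1},y^{k-1}\rangle/\|y^{k-1}\|^2$.

For strictly convex quadratics, Raydan \cite{Raydan93} proved convergence by an induction over the eigenvalues, and Dai and Liao \cite{DaiLiao02} obtained an R-linear rate. This was extended to singular convex quadratics \cite{FMR95}, to retarded steps \cite{FMMR99,Dai03} and to Hilbert spaces \cite{Azmi20}. For other functions, local convergence is proved in \cite{LiuDai01,DHSZ06} by comparing a bounded number of steps with those for the quadratic model. The argument needs a positive definite Hessian, since it rests on a contraction of the error. Variants without line search exist for convex functions \cite{MM20,AdaBB,Ou24} and for nonconvex ones \cite{Lan24,Ye25}, but they alter the step size and restrict its growth.

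KL analysis of gradient methods starts from a decrease at every step \cite{AMA05,AB09}. Qian and Pan \cite{QianPan23} relaxed this to the GLL condition under an additional assumption. Qian, Tao, Pan and Qi \cite{QTPQ25} then proved full convergence for a broad class of GLL-type methods; see \cite{Kanzow26,Lapucci26} for later work on nonmonotone rules. The idea of \cite{QTPQ25} is to use the KL inequality at just one distinguished iterate of each window. The other steps of the window are then bounded by a finite recursion. Our argument has a similar structure. In all these papers, however, the decrease is enforced by an acceptance test. Here there is no test, and our main task is to show that the step sizes produce a decrease by themselves.

\subsection{General iterative framework}

Fix an integer $m\ge0$, numbers $\tau\in(0,2)$ and $0<\ua\le\oa<\infty$, and radii $\Delta_k\in(0,\infty]$. Put $L_k:=\max_{j<k}\|y^j\|/\|s^j\|$, with $L_0:=0$. We study sequences \eqref{iter} with the following properties.
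\begin{description}
\item[H1.] $\alpha_k\min_{k-m\le j\le k}\kappa_j\le\tau$ for all $k\ge m$ with $g^k\ne0$.
\item[H2.] $\alpha_k\le\min\{\oa,\ \Delta_k/\|g^k\|\}$ for all $k$.
\item[H3.] $\alpha_k\ge\min\{\ua/(1+L_k),\ \Delta_k/\|g^k\|\}$ for all $k$.
\end{description}
We comment on each in turn.
(i) H1 is a max-type rule for step sizes. It asks that one of the last $m+1$ curvatures allow the step, and it is void if one of them is nonpositive. The bound $\tau<2$ is needed, as $f(x)=x^2/2$ with $\alpha_k\equiv2$ shows.
(ii) H2 contains the two caps. The number $\oa$ may be arbitrarily large. The cap $\|s^k\|\le\Delta_k$ is the stabilization of \cite{BDH19}.
(iii) H3 excludes vanishing steps, and the long BB step satisfies it automatically.

\subsection{Main contributions}

\begin{description}
\item[(1)] H1 forces a sufficient decrease within a bounded number of steps wherever the Hessian varies little, even if it is singular or indefinite (Proposition~\ref{window}). The constants do not depend on $n$.
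\item[(2)] For KL functions we obtain global convergence with finite length (Theorem~\ref{global}), local convergence without a length cap (Theorem~\ref{local}), and rates (Theorem~\ref{rate}). Theorem~\ref{BBmain} applies this to BB-type steps, with caps that need no information on $f$.
\item[(3)] The original BB method converges locally under the Polyak-{\L}ojasiewicz inequality (Theorem~\ref{PL}). It is unstable at the minimizer of a convex polynomial (Proposition~\ref{unstable}), so the cap $\oa$ is needed in general. The cycle in \cite{BDH19} has bounded step sizes, so the length cap is needed for global convergence.
\item[(4)] Near a critical point with positive semidefinite Hessian, the GLL inequality holds automatically for a long enough memory (Proposition~\ref{GLL}). The line search in Raydan's method is then eventually idle (Theorem~\ref{idle}).
\end{description}

\subsection{Organization}

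Section~\ref{sec2} analyzes the iteration on quadratic models. Section~\ref{sec3} derives full convergence and its rate from H1--H3. Section~\ref{sec4} treats concrete methods, and Section~\ref{sec5} discusses the limits of the results.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

The parameters $m,\tau,\ua,\oa$ are fixed throughout, and $\omega:=\sqrt{2/\tau}>1$. We write $\B(x,r)$ for a closed ball and $|\mu|$ for the total mass of a measure $\mu$. We set $0/0=0$ and $c/0=\infty$ for $c>0$. If $g^k=0$, the sequence is constant from $k$ on. If $\alpha_k\le\oa$ and $\|\nabla^2f\|\le L$ on the segment $[x^k,x^{k+1}]$, then
\begin{equation}\label{basic}
\|g^{k+1}\|\le(1+\oa L)\|g^k\|,\qquad
\Big|f(x^{k+1})-f(x^k)+\|g^k\|\|s^k\|\Big|\le\frac L2\|s^k\|^2 .
\end{equation}

\subsection{KL property}

\begin{definition}
The function $f$ has the KL property at $\bar x$ if there are $\epsilon>0$, an open set $U\ni\bar x$, and a continuous concave $\varphi:[0,\epsilon)\to\R_+$, with $\varphi(0)=0$ and a continuous positive derivative on $(0,\epsilon)$, such that
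\begin{equation}\label{KL}
\varphi'(f(x)-f(\bar x))\,\|\nabla f(x)\|\ge1\quad\text{for all }x\in U\text{ with }0<f(x)-f(\bar x)<\epsilon .
\end{equation}
The property has exponent $\theta\in[1/2,1)$ if $\varphi(t)$ can be taken to be a multiple of $t^{1-\theta}$. A KL function has the property at every point.
\end{definition}

Real-analytic functions are KL functions \cite{Loj63}, and so are $C^1$ functions definable in an o-minimal structure \cite{Kurdyka98}. At a local minimizer, exponent $1/2$ is the Polyak-{\L}ojasiewicz inequality.

\subsection{Technical lemmas}

On a quadratic function, \eqref{iter} depends only on the spectral measure of the Hessian at $g^0$. This suggests the following notion. Fix $L>0$.

\begin{definition}
Let $\mu$ be a Borel probability measure on $[-L,L]$, and let $(\alpha_j)$ be a finite or infinite sequence in $(0,\oa]$. Put
\[
P_j(\lambda):=\prod_{i<j}(1-\alpha_i\lambda)^2,\quad
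\mu_j:=P_j\mu,\quad
\kappa_j:=\frac1{|\mu_j|}\int\lambda\,d\mu_j,\quad
Q_j:=\int\frac{P_j(\lambda)-1}{2\lambda}\,d\mu .
\]
We call these data a \emph{model} if $\alpha_j\min_{j-m\le i\le j}\kappa_i\le\tau$ whenever $j\ge m$ and $\mu_j\ne0$.
\end{definition}

The integrand in $Q_j$ is a polynomial. When $\|g^0\|=1$, the number $|\mu_j|$ stands for $\|g^j\|^2$, and $Q_j$ for the change in the objective. The next lemma is the core of the paper. It climbs the spectrum as in \cite{Raydan93,Dai03,Azmi20}. Since gradients may now grow without bound, it measures them against the decrease accumulated in the low part of the spectrum.

\begin{lemma}\label{decrease}
In every model with $\sum_j\alpha_j=\infty$, we have $Q_j<0$ for some $j\ge1$.
\end{lemma}

\begin{proof}
Put $b_0:=1/\oa$ and $a:=\max\{0,-\min\operatorname{supp}\mu\}$. Define
\[
R_j(\lambda):=\frac{1-P_j(\lambda)}{\lambda}=\sum_{i<j}\alpha_i(2-\alpha_i\lambda)P_i(\lambda),
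\]
\[
D_j:=\int_{\lambda\le b_0}R_j\,d\mu+\int_{\lambda>b_0}\frac{d\mu}{\lambda},\qquad
U_j:=\int_{\lambda>b_0}\frac{d\mu_j}{\lambda}.
\]
Then $2Q_j=U_j-D_j$. For $\lambda\le b_0$ the terms of $R_j$ are nonnegative and the first is at least $\alpha_0$. Hence $D_j\ge D_1>0$ for $j\ge1$. Suppose the lemma fails, so that
\begin{equation}\label{UD}
U_j\ge D_j>0\qquad\text{for all }j\ge1 .
\end{equation}
In particular $\mu_j\ne0$ for all $j$.

\smallskip\noindent\textbf{Step 1: two bounds in terms of $D_j$.} We first show that
\begin{equation}\label{low}
\mu_j([-a,b_0])\le(a+o(1))D_j .
\end{equation}
On $[-a,0)$ we have $P_j=1+|\lambda|R_j$, and on $[0,b_0]$ we have $P_j\le1$. Thus $P_j\le aR_j+\min\{P_j,1\}$ on $[-a,b_0]$. It suffices to show that the integral of $\min\{P_j,1\}$ over this interval is $o(D_j)$. If $\mu([-a,0])>0$, then $D_j\ge2\mu([-a,0])\sum_{i<j}\alpha_i\to\infty$. Otherwise the integral tends to $0$ by dominated convergence, since $P_j\to0$ on $(0,b_0]$. This proves \eqref{low}.

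Next, if $a'=0$ or $0<a'<a$, then
\begin{equation}\label{growth}
P_j(-a')=O(D_j).
\end{equation}
For $a'=0$ this follows from $D_j\ge D_1$. Otherwise $\mu([-a,-a'])>0$, and $R_j\ge(P_j(-a')-1)/a$ on $[-a,-a']$.

\smallskip\noindent\textbf{Step 2: a comparison.} Call $b\ge b_0$ \emph{good} if $\mu_j((b_0,b])=o(D_j)$. We claim that $b$ is good if $\limsup_j\alpha_j(b-a)<2$.

Choose $t\in(0,2)$ with $\alpha_j(b-a)\le t$ for large $j$, and put $a':=\max\{0,\,a-(1-t/2)b_0\}$. For large $j$ and $\lambda\in(b_0,b]$,
\[
1-\alpha_j\lambda\le1-\alpha_jb_0,\qquad
\alpha_j\lambda-1\le t+\alpha_j(a-a')+\alpha_ja'-1\le\alpha_ja'+t/2 .
\]
Since $\alpha_jb_0\le1$, it follows that
\[
|1-\alpha_j\lambda|\le1+\alpha_ja'-(1-t/2)\alpha_jb_0\le(1+\alpha_ja')(1-c\alpha_j),
\qquad c:=\frac{(1-t/2)b_0}{1+\oa L}.
\]
As $\sum_j\alpha_j=\infty$, we get $\sup_{(b_0,b]}P_j=o(P_j(-a'))$. The claim follows from \eqref{growth}.

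\smallskip\noindent\textbf{Step 3: induction over the spectrum.} By Step 2, $a+b_0$ is good. Let $b\ge a+b_0$ be good, and put $V_j:=\mu_j((b,\infty))$ and $N_j:=\mu_j([-a,b])$. From \eqref{UD} and \eqref{low},
\[
V_j\ge b\int_{\lambda>b}\frac{d\mu_j}{\lambda}\ge(b-o(1))D_j,\qquad N_j\le(a+o(1))D_j .
\]
Hence $N_j/V_j\le a/b+o(1)$, and
\[
\kappa_j\ge\frac{bV_j-aN_j}{V_j+N_j}\ge\frac{b^2-a^2}{b+a}-o(1)=b-a-o(1).
\]
The definition of a model now gives $\limsup_j\alpha_j(b-a)\le\tau$. Since $\tau\omega<2$, Step 2 shows that $a+\omega(b-a)$ is good. After finitely many repetitions, some $b\ge L$ is good. Then $U_j=o(D_j)$, which contradicts \eqref{UD}.
\end{proof}

The second lemma is a variant of the classical estimates in \cite{Dai03,Azmi20}. It is used only in Section~\ref{sec3.3}.

\begin{lemma}\label{bounded}
There is $B=B(L,\oa,m,\tau)$ such that $|\mu_j|\le B$ for all $j$ in every model with $\mu([0,L])=1$.
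\end{lemma}

\begin{proof}
Put $b_l:=\omega^l/\oa$. Clearly $\mu_j([0,b_0])\le1$. Suppose that $\mu_j([0,b_l])\le B_l$ for all $j$. Put $W_j:=\mu_j((b_l,b_{l+1}])$ and $w:=\max\{1,B_l/(\omega-1)\}$.

If $j\ge m$ and $W_i>w$ for all $i\in[j-m,j]$, then $\kappa_i\ge b_lW_i/(W_i+B_l)\ge b_l/\omega$ for these $i$. Hence $\alpha_jb_{l+1}\le\tau\omega^2=2$, and $W_{j+1}\le W_j$. Otherwise $W_i\le w$ for some $i\ge0$ in $[j-m,j]$, and $W_{j+1}\le(1+\oa L)^{2m+2}w$.

So the last bound holds for all $j$, and we may take $B_{l+1}:=B_l+(1+\oa L)^{2m+2}w$. Finitely many steps reach $b_l\ge L$.
\end{proof}

We now relate models to nonquadratic functions.

\begin{definition}
Let $\eta\in(0,1]$. An \emph{$\eta$-run of length $N$} is a list $x^0,\dots,x^N$ generated by \eqref{iter} for some $C^2$ function in some dimension, subject to two requirements. First, $\alpha_j\le\oa$ and H1 hold at the indices $j<N$. Second, there is a symmetric matrix $A$ with $\|A\|\le L$ and $\|\nabla^2f-A\|\le\eta$ on all segments $[x^j,x^{j+1}]$. The run is \emph{convex} if $A$ can be taken positive semidefinite.
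\end{definition}

Consecutive points of a run, renumbered from $0$, form a run again.

\begin{lemma}\label{limit}
Let $a_j>0$ for $j\ge0$. For each $p\ge1$, take an $\eta_p$-run of length $N_p$ with $g^0\ne0$ and $\alpha_j\ge a_j$. Suppose that $\eta_p\to0$, and that $N_p$ is constant or tends to infinity. Then there is a model with $\lim N_p$ step sizes $\alpha_j\ge a_j$ such that, along a subsequence and for each $j$,
\[
\|g^j\|^2/\|g^0\|^2\to|\mu_j|,\qquad (f(x^j)-f(x^0))/\|g^0\|^2\to Q_j .
\]
If all the runs are convex, then $\mu([0,L])=1$.
\end{lemma}

\begin{proof}
For the $p$th run, define a probability measure $\mu^p$ on $[-L,L]$ by $\int\phi\,d\mu^p=\langle g^0,\phi(A)g^0\rangle/\|g^0\|^2$. Pass to a subsequence along which $\mu^p$ converges weakly to some $\mu$ and each step size converges. For convex runs, all these measures are carried by $[0,L]$.

Let $H_j$ be the mean of $\nabla^2f$ over $[x^j,x^{j+1}]$. Then
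\begin{equation}\label{mean}
g^{j+1}=(I-\alpha_jH_j)g^j,\qquad \kappa_j=\langle g^j,H_jg^j\rangle/\|g^j\|^2 .
\end{equation}
Since $\|H_j-A\|\le\eta_p$, induction gives $g^j=\prod_{i<j}(I-\alpha_iA)g^0+o(\|g^0\|)$ for each fixed $j$. Therefore
\[
\|g^j\|^2/\|g^0\|^2\to\int P_j\,d\mu,\qquad
\langle g^j,H_jg^j\rangle/\|g^0\|^2\to\int\lambda P_j\,d\mu .
\]
If $\mu_j\ne0$, the curvatures $\kappa_i$ with $i\le j$ thus converge to those of the limit, and H1 passes to the limit. Finally, by Taylor's formula,
\[
\frac{f(x^{j+1})-f(x^j)}{\|g^0\|^2}\to\int\Big(-\alpha_j+\frac{\alpha_j^2\lambda}2\Big)P_j\,d\mu=Q_{j+1}-Q_j .\qedhere
\]
\end{proof}

\section{Full Convergence}\label{sec3}

We divide the iterations into windows of bounded length, each of which ends at a lower value of $f$ than it starts. The KL inequality is then applied only at the first iterate of each window.

\subsection{Full convergence of $\{x^k\}$}

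\begin{proposition}\label{window}
Let $L>0$, and let $a_j>0$ with $\sum_ja_j=\infty$. There are an integer $M\ge1$ and numbers $c>0$ and $\eta\in(0,1]$, depending only on $L,\oa,m,\tau$ and $(a_j)$, such that every $\eta$-run of length $M$ with $\alpha_j\ge a_j$ satisfies
\[
\min_{1\le j\le M}f(x^j)\le f(x^0)-c\|g^0\|^2 .
\]
\end{proposition}

\begin{proof}
Otherwise, for every $p\ge1$ there is a $(1/p)$-run of length $p$ with $\alpha_j\ge a_j$ and $f(x^j)>f(x^0)-\|g^0\|^2/p$ for $1\le j\le p$. Necessarily $g^0\ne0$. Lemma~\ref{limit} gives a model with $\sum_j\alpha_j=\infty$ and $Q_j\ge0$ for all $j$. This contradicts Lemma~\ref{decrease}.
\end{proof}

Given constants $M,\sigma,G$, we call $k'$ a \emph{successor} of $k$ if $k<k'\le k+M$ and
\begin{equation}\label{succ}
f(x^{k'})\le f(x^k)-\sigma\|g^k\|\sum_{j=k}^{k'-1}\|s^j\|,\qquad
\max_{k\le j\le k'}\|g^j\|\le G\|g^k\| .
\end{equation}
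The first inequality is the descent condition of \cite{AMA05}, applied to a whole window.

\begin{proposition}\label{successor}
Let $K\subset\R^n$. Suppose that on $K_1:=K+\B(0,1)$ the Hessian is uniformly continuous and has norm at most $L>0$. There are $M,\sigma,G$, depending only on $L,m,\tau,\ua,\oa$, and $\Delta^*>0$, depending also on the modulus of continuity, with the following property. Let H1--H3 hold, and let $k$ be an index with $x^k\in K$ and $L_k\le L$. Assume one of the conditions
\begin{description}
\item[(a)] $\Delta_k/2\le\Delta_{k+j}\le\Delta_k\le\Delta^*$ for $0\le j\le M$;
\item[(b)] $\oa G\|g^k\|\le\min\{\Delta^*,\Delta_{k+j}\}$ for $0\le j\le M$.
\end{description}
Then the polygon through $x^k,\dots,x^{k+M}$ lies in $K_1$, and $k$ has a successor.
\end{proposition}

\begin{proof}
Put $\nu:=\ua/(1+L)$ and $a_j:=\min\{\nu,\,1/(2L(j+1))\}$. Take $M,c,\eta$ from Proposition~\ref{window}, and set
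\[
G:=(1+\oa L)^M,\qquad \sigma:=\min\{1/2,\ c/(M\oa G)\}.
\]
Choose $\Delta^*\le1/M$ such that $\|\nabla^2f(z)-\nabla^2f(x)\|\le\eta$ whenever $x\in K$ and $\|z-x\|\le M\Delta^*$.

The $M$ steps after $x^k$ have length at most $\Delta^*$. Under (a) this is H2, and under (b) it follows from \eqref{basic} by induction. So the polygon lies in $\B(x^k,M\Delta^*)\subset K_1$, and its vertices form an $\eta$-run with $A=\nabla^2f(x^k)$. Moreover $L_{k+j}\le L$ and $\|g^{k+j}\|\le G\|g^k\|$ for $0\le j\le M$.

Suppose that (a) holds and $\|g^k\|>L\Delta_k$. Then $\alpha_k\le1/L$ by H2, and \eqref{basic} gives $f(x^{k+1})\le f(x^k)-\frac12\|g^k\|\|s^k\|$. Thus $k+1$ is a successor.

In the remaining cases H3 gives $\alpha_{k+j}\ge a_j$ for $j<M$. Indeed, under (a) we now have $\|g^{k+j}\|\le(j+1)L\Delta_k$, and under (b) we have $\Delta_{k+j}/\|g^{k+j}\|\ge\oa\ge\nu$. Proposition~\ref{window} yields $k'\in(k,k+M]$ with $f(x^{k'})\le f(x^k)-c\|g^k\|^2$. The steps from $k$ to $k'$ have total length at most $M\oa G\|g^k\|$, so $k'$ is a successor.
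\end{proof}

Indices $k_0<k_1<\cdots$, each a successor of the previous one, will be called \emph{anchors}. We write $\ell_i:=\sum_{k_i\le j<k_{i+1}}\|s^j\|$ and $\nu:=\ua/(1+L)$. When $L_k\le L$, H3 gives
\begin{equation}\label{lower}
\|s^k\|\ge\min\{\nu\|g^k\|,\Delta_k\}.
\end{equation}

\begin{lemma}\label{KLwindow}
Let \eqref{KL} hold, and put $e_i:=f(x^{k_i})-f(\bar x)$. If $x^{k_i}\in U$ and $0\le e_{i+1}\le e_i<\epsilon$, then $\sigma\ell_i\le\varphi(e_i)-\varphi(e_{i+1})$.
\end{lemma}

\begin{proof}
If $e_i>0$, then concavity, \eqref{succ} and \eqref{KL} give
\[
\varphi(e_i)-\varphi(e_{i+1})\ge\varphi'(e_i)(e_i-e_{i+1})\ge\sigma\varphi'(e_i)\|g^{k_i}\|\ell_i\ge\sigma\ell_i .
\]
If $e_i=0$, then $\|g^{k_i}\|\ell_i=0$ by \eqref{succ}, and so $\ell_i=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{global}
Let $\{x^k\}$ satisfy H1--H3, and assume one of the following.
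\begin{description}
\item[(i)] $\{x^k\}$ is bounded, $\Delta_k$ decreases to $0$, $\Delta_{k+1}/\Delta_k\to1$, and $\sum_k\Delta_k=\infty$.
\item[(ii)] $K:=\{x: f(x)\le f(x^0)\}$ is bounded, and $\Delta_k\equiv\Delta\le\Delta^*$, where $\Delta^*$ is given by Proposition~\ref{successor} for this $K$.
\end{description}
Then $\{x^k\}$ is bounded, $f(x^k)$ converges, and $g^k\to0$. If $f$ has the KL property at some cluster point $\bar x$, then $\sum_k\|x^{k+1}-x^k\|<\infty$ and $x^k\to\bar x$.
\end{theorem}

\begin{proof}
In case (i), let $K$ be a closed ball containing the sequence. Then $L_k\le L$ for all $k$, and (a) holds for all large $k$. In case (ii), start from $k_0=0$. By induction, every anchor lies in $K$ and the polygon up to it lies in $K_1$, so Proposition~\ref{successor} applies again. In both cases we obtain infinitely many anchors, and the whole polygon lies in the compact set $K_1$.

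The values $f(x^{k_i})$ are nonincreasing and bounded. Hence \eqref{succ} gives
\begin{equation}\label{sum}
\sum_{k\ge k_0}\|g^k\|\|s^k\|\le G\sum_i\|g^{k_i}\|\ell_i<\infty .
\end{equation}
Since $\|s^k\|\le\oa\|g^k\|$, also $\sum_k\|s^k\|^2<\infty$. By \eqref{basic} and $\|y^k\|\le L\|s^k\|$, the increments of $f(x^k)$ and of $\|g^k\|^2$ are $O(\|g^k\|\|s^k\|)$. So both sequences converge. A positive limit of $\|g^k\|$ is excluded by \eqref{lower}, \eqref{sum} and $\sum_k\Delta_k=\infty$.

Now let \eqref{KL} hold at a cluster point $\bar x$. Since $s^k\to0$ and a window has at most $M$ steps, $\bar x$ is a cluster point of $\{x^{k_i}\}$, and $e_i\downarrow0$. Take $\rho>0$ with $\B(\bar x,\rho)\subset U$. Then take $p$ with $e_p<\epsilon$ and $\|x^{k_p}-\bar x\|+\varphi(e_p)/\sigma\le\rho$. By Lemma~\ref{KLwindow} and induction, all later anchors lie in $\B(\bar x,\rho)$, and $\sum_{i\ge p}\ell_i\le\varphi(e_p)/\sigma$. So the sequence has finite length and converges to $\bar x$.
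\end{proof}

\begin{remark}
If $f$ is coercive and $\nabla^2f$ is bounded and uniformly continuous on $\R^n$, boundedness in (i) is automatic: apply Proposition~\ref{successor} with $K=\R^n$. If $f$ is convex, $x^k$ converges without the KL property. Indeed, any cluster point $\bar x$ is then a minimizer, so $\|x^{k+1}-\bar x\|^2\le\|x^k-\bar x\|^2+\|s^k\|^2$, and $\sum_k\|s^k\|^2<\infty$.
\end{remark}

Near a local minimizer the length cap may be omitted.

\begin{theorem}\label{local}
Let $x^*$ be a local minimizer at which $f$ has the KL property, and let $\inf_k\Delta_k>0$; the choice $\Delta_k\equiv\infty$ is allowed. For every $r>0$ there is $\delta>0$ such that every sequence satisfying H1--H3 with $\|x^0-x^*\|\le\delta$ stays in $\B(x^*,r)$. Its length is at most $\varphi(f(x^0)-f(x^*))/\sigma$, where $\sigma>0$ does not depend on the sequence. Its limit is a local minimizer $\bar x$ with $f(\bar x)=f(x^*)$.
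\end{theorem}

\begin{proof}
Take the constants of Proposition~\ref{successor} for $K=\B(x^*,1)$. Shrink $r\le1$ so that $\B(x^*,r)\subset U$ and $f(x^*)\le f<f(x^*)+\epsilon$ on this ball. Since $\nabla f(x^*)=0$, there is $\rho\in(0,r/2]$ such that
\[
M\oa G\|\nabla f\|\le\min\{\Delta^*,\ \inf_k\Delta_k,\ r/2\}\quad\text{on }\B(x^*,\rho).
\]
Put $k_0:=0$ and $e_i:=f(x^{k_i})-f(x^*)$. Choose $\delta$ so small that $\|x^0-x^*\|+\varphi(e_0)/\sigma\le\rho$.

Suppose that anchors $k_0,\dots,k_i$ have been found in $\B(x^*,\rho)$, with all iterates up to $k_i$ in $\B(x^*,r)$. Then $L_{k_i}\le L$ and (b) holds, so $k_i$ has a successor $k_{i+1}$. The new window has length at most $r/2$. It therefore stays in $\B(x^*,r)$, and $e_{i+1}\ge0$. Lemma~\ref{KLwindow} gives $\ell_0+\dots+\ell_i\le\varphi(e_0)/\sigma$, so $x^{k_{i+1}}\in\B(x^*,\rho)$.

This proves the length bound and the existence of a limit $\bar x\in\B(x^*,\rho)$. By \eqref{lower}, $\nabla f(\bar x)=0$. The KL inequality at $x^*$ then forces $f(\bar x)=f(x^*)$, so $\bar x$ is a local minimizer.
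\end{proof}

\begin{remark}
In \cite{QTPQ25} the distinguished iterate is the one with the largest objective value in its window, and the recursion runs backward from it. Without a line search we have no direct control of these largest values. We use the iterates at which $f$ has dropped, and the recursion \eqref{basic} runs forward. Section~\ref{sec3.3} shows that near a minimizer the largest values decrease as well.
\end{remark}

\subsection{Convergence rate}

Once the length cap is known to be inactive, the rates follow as in \cite{AB09}.

\begin{theorem}\label{rate}
Let $x^k\to\bar x$ under the hypotheses of Theorem~\ref{global}, including the KL property, or of Theorem~\ref{local}. Suppose that $\inf_k\sqrt{k+1}\,\Delta_k>0$.
\begin{description}
\item[(i)] We have $\|g^k\|=o(k^{-1/2})$. In particular, $\Delta_k/\|g^k\|>\oa$ for all large $k$.
\item[(ii)] If the KL property at $\bar x$ has exponent $\theta$, then for some $\varrho\in(0,1)$,
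\[
\|x^k-\bar x\|\le\sum_{j\ge k}\|s^j\|=
\begin{cases}
O(\varrho^k)&\text{if }\theta=1/2,\\
O\big(k^{\frac{1-\theta}{1-2\theta}}\big)&\text{if }\theta\in(1/2,1).
\end{cases}
\]
\end{description}
\end{theorem}

\begin{proof}
In both settings \eqref{KL} holds at $\bar x$, and $i\le k_i\le k_0+Mi$. If some $e_i$ vanishes, the sequence is eventually constant. So assume that $e_i>0$ for all $i$.

(i) Since $\sum_i\ell_i<\infty$, there is $p=p(i)\in[i/2,i]$ with $\ell_p=o(1/i)$. By \eqref{lower} and the hypothesis on $\Delta_k$, this gives $\|g^{k_p}\|=o(1/i)$. For large $i$, concavity and \eqref{KL} yield
\[
e_i\le e_p\le\varphi(e_p)/\varphi'(e_p)\le\varphi(e_p)\|g^{k_p}\|=o(1/i).
\]
By \eqref{succ} and \eqref{lower}, $\sigma\|g^{k_i}\|\min\{\nu\|g^{k_i}\|,\Delta_{k_i}\}\le e_i$. Hence $\|g^{k_i}\|=o(i^{-1/2})$. The second inequality in \eqref{succ} extends this to all indices.

(ii) By (i), \eqref{succ}, \eqref{lower} and \eqref{KL}, there is $c'>0$ such that, for large $i$,
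\[
e_i-e_{i+1}\ge\sigma\nu\|g^{k_i}\|^2\ge c'e_i^{2\theta}.
\]
If $\theta=1/2$, then $e_i$ decays geometrically. If $\theta>1/2$, convexity of $t\mapsto t^{1-2\theta}$ gives $e_{i+1}^{1-2\theta}-e_i^{1-2\theta}\ge(2\theta-1)c'$, so $e_i=O(i^{1/(1-2\theta)})$. Finally, for $k_i\le k<k_{i+1}$, Lemma~\ref{KLwindow} gives $\sum_{j\ge k}\|s^j\|\le\varphi(e_i)/\sigma=O(e_i^{1-\theta})$.
\end{proof}

\begin{remark}
In case (ii) of Theorem~\ref{global}, let $0<\varepsilon\le\Delta/\nu$. Each window with $\|g^{k_i}\|>\varepsilon$ lowers $f$ by at least $\sigma\nu\varepsilon^2$. So an iterate with $\|g^k\|\le\varepsilon$ appears within $M(f(x^0)-\min f)/(\sigma\nu\varepsilon^2)$ steps. This bound needs no KL property and does not involve $n$.
\end{remark}

\subsection{Ensuring the GLL condition}\label{sec3.3}

For convex runs, the decrease can be placed at a prescribed index.

\begin{proposition}\label{GLL}
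Let $L,a,\gamma>0$. There are an integer $N\ge1$ and $\eta\in(0,1]$, depending only on $L,a,\gamma,\oa,m,\tau$, such that every convex $\eta$-run of length $N$ with all $\alpha_j\ge a$ satisfies
\[
f(x^N)\le f(x^0)-\gamma\|g^{N-1}\|^2 .
\]
\end{proposition}

\begin{proof}
Take $M,c,\eta_0$ from Proposition~\ref{window} with $a_j\equiv a$, and take $B$ from Lemma~\ref{bounded}. Choose $N>M$ with
\[
\frac{c}{2B}\Big(\frac NM-1\Big)\ge\gamma+\frac{M(L+1)\oa^2}{2}.
\]
By Lemmas~\ref{bounded} and \ref{limit}, there is $\eta\le\eta_0$ such that every convex $\eta$-run of length at most $N$ with all $\alpha_j\ge a$ has $\|g^j\|^2\le2B\|g^0\|^2$ for all $j$.

Consider such a run of length $N$, and put $\Gamma:=\max_{N-M\le j\le N}\|g^j\|^2$. Applying the last bound to subruns gives $\|g^k\|^2\ge\Gamma/(2B)$ for all $k\le N-M$. Start from $k=0$, and apply Proposition~\ref{window} repeatedly while $k\le N-M$. This takes at least $N/M-1$ rounds and ends at an index $k\in(N-M,N]$ with
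\[
f(x^k)\le f(x^0)-\frac{c}{2B}\Big(\frac NM-1\Big)\Gamma .
\]
By \eqref{basic}, each of the fewer than $M$ remaining steps raises $f$ by at most $(L+1)\oa^2\Gamma/2$. Hence $f(x^N)\le f(x^0)-\gamma\Gamma$.
\end{proof}

Thus a sequence as in Theorem~\ref{local} eventually satisfies
\[
f(x^{k+1})+(\gamma/\oa^2)\|x^{k+1}-x^k\|^2\le\max_{k-N+1\le j\le k}f(x^j).
\]
This is the nonmonotone decrease condition assumed in \cite{QTPQ25}, obtained here without any test.

\section{Applications}\label{sec4}

\subsection{Full convergence of capped BB-type methods}

\noindent\textbf{Algorithm 1.} Choose $x^0$, numbers $\hat\alpha_0,\alpha_{\min},\oa>0$, an integer $m\ge1$, and radii $\Delta_k$. While $g^k\ne0$, perform \eqref{iter} with
\[
\alpha_k:=\min\{\hat\alpha_k,\ \oa,\ \Delta_k/\|g^k\|\}.
\]
For $k\ge1$, the trial value $\hat\alpha_k$ is given by one of the following rules, in which $\beta_j:=\|s^j\|/\|y^j\|$.
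\begin{description}
\item[R1.] Pick $j\ge0$ in $[k-m,k-1]$. Take $\hat\alpha_k=1/\kappa_j$ if $\kappa_j>0$, and any value in $[\beta_j,\infty]$ otherwise. This covers the long BB step and its retarded and cyclic versions \cite{FMMR99,DHSZ06}.
\item[R2.] Take any $\hat\alpha_k\in[\min\{\alpha_{\min},\beta_{k-1}\},\beta_{k-1}]$. This covers the short BB step, raised to the left endpoint when it is smaller.
\item[R3.] Take $\hat\alpha_k=\min\{q_k\hat\alpha_{k-1},\beta_{k-1}/2\}$ with $q_k\ge1$. The rule of \cite{MM20} is $q_k=\sqrt{1+\hat\alpha_{k-1}/\hat\alpha_{k-2}}$.
\end{description}

\begin{lemma}\label{verify}
Algorithm 1 satisfies H1--H3 with $\tau=1$ and $\ua=\min\{1/2,\hat\alpha_0,\alpha_{\min},\oa\}$.
\end{lemma}

\begin{proof}
H2 is part of the definition. For $\kappa_j>0$, the Cauchy--Schwarz inequality gives $\beta_j\le1/\kappa_j$. So under each rule $\alpha_k\kappa_j\le1$ for some $j\in[k-m,k-1]$, which gives H1. Since $\beta_j\ge1/L_k$ for $j<k$, each rule gives $\hat\alpha_k\ge\min\{\hat\alpha_0,\alpha_{\min},1/(2L_k)\}$; for R3 this follows by induction. This gives H3.
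\end{proof}

\begin{theorem}\label{BBmain}
Let $f$ be a $C^2$ KL function, for instance a real-analytic one. Run Algorithm 1 with any of the rules R1--R3 and any $\hat\alpha_0,\alpha_{\min},\oa>0$. Suppose that one of the following holds:
\begin{description}
\item[(i)] $\Delta_k=\Delta_0/\sqrt{k+1}$ with any $\Delta_0\in(0,\infty)$, and the iterates are bounded;
\item[(ii)] $\{x:f(x)\le f(x^0)\}$ is bounded, and $\Delta_k$ is a sufficiently small constant;
\item[(iii)] $\Delta_k\equiv\infty$, and $x^0$ is sufficiently close to a local minimizer.
\end{description}
Then the iterates have finite length and converge to a critical point, which in case (iii) is a local minimizer. The length cap acts only finitely often, and the rates of Theorem~\ref{rate} hold.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{verify} with Theorems~\ref{global}, \ref{local} and \ref{rate}.
\end{proof}

\subsection{The original BB method}

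The original method takes a given first step size $\alpha_0>0$ and then uses the long or the short step, with no safeguard. It stops if a gradient vanishes.

\begin{theorem}\label{PL}
Let $x^*$ be a local minimizer at which $f$ has the KL property with exponent $1/2$. If $x^0$ is sufficiently close to $x^*$, the original BB method is well defined and converges R-linearly to a local minimizer.
\end{theorem}

\begin{proof}
Put $A:=\nabla^2f(x^*)$. We first show that gradients near $x^*$ lie almost in the range of $A$, a fact also noted in \cite{Rebjock25}. Apply Theorem~\ref{local} to Algorithm 1 started at a point $x$ near $x^*$. This gives a critical point $\bar x$ with
\[
\|x-\bar x\|=O\big(\sqrt{f(x)-f(x^*)}\big)=O(\|\nabla f(x)\|).
\]
Hence, as $x\to x^*$,
\[
\nabla f(x)=\nabla f(x)-\nabla f(\bar x)=A(x-\bar x)+o(\|\nabla f(x)\|).
\]
If $A=0$, then $\nabla f$ vanishes near $x^*$ and there is nothing to prove. Otherwise let $\lambda$ be the least positive eigenvalue of $A\succeq0$. Then $\langle\nabla f(x),A\nabla f(x)\rangle\ge(\lambda-o(1))\|\nabla f(x)\|^2$.

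By \eqref{mean}, there is $r>0$ such that $\kappa_k\ge\lambda/2$ for every nonzero gradient step inside $\B(x^*,r)$. Let $L$ bound $\|\nabla^2f\|$ on this ball. After such a step, both BB step sizes lie in $[\lambda/(2L^2),\,2/\lambda]$.

Run Algorithm 1 with $\Delta_k\equiv\infty$, $\hat\alpha_0=\alpha_0$, $\oa=\max\{\alpha_0,2/\lambda\}$ and $\alpha_{\min}=\lambda/(2L^2)$. By Theorem~\ref{local}, its iterates stay in $\B(x^*,r)$ when $x^0$ is close to $x^*$. So no safeguard ever acts, and they are the iterates of the original method. Theorem~\ref{rate} gives the rate.
\end{proof}

For larger exponents the cap $\oa$ cannot be removed, even in the presence of a fixed length cap.

\begin{proposition}\label{unstable}
Let $f(u,v)=u^2/2+v^6/6$, fix a positive $\alpha_0\ne1$, and start the original method with the long step at $x^0=(t^7,t)$. Then $\|x^3\|\to\infty$ as $t\downarrow0$. If all steps are cut to length at most $\Delta$, then $\|x^3\|\to\Delta$.
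\end{proposition}

\begin{proof}
Write $x^k=(u_k,v_k)$. Then
\[
\kappa_k=\frac{u_k^2+h_kv_k^{10}}{u_k^2+v_k^{10}},\qquad h_k:=\frac{v_k^5-v_{k+1}^5}{v_k-v_{k+1}} .
\]
We have $u_1=(1-\alpha_0)t^7$, $v_1\sim t$ and $h_0\sim5t^4$, so $\kappa_0\sim6t^4$. Therefore $|u_2|\sim|1-\alpha_0|t^3/6$ and $v_2\sim5t/6$. Next, $0<\kappa_1\le u_1^2/v_1^{10}+h_1=O(t^4)$. Hence $|u_3|=|1-1/\kappa_1|\,|u_2|$ is at least a positive multiple of $1/t$. The first two steps tend to $0$, so a length cap affects only the third.
\end{proof}

If $u^2/2$ is modified outside $[-1,1]$ so as to be constant for $|u|\ge2$, then $u_k=u_3$ for all $k\ge3$ and small $t$. The iterates then never return, although they start arbitrarily close to a strict minimizer.

\subsection{The BB method with GLL line search}

Consider the following form of the method in \cite{Raydan97,Birgin00}. The trial step size is the long BB step capped at $\oa$, or $\oa$ itself if $\kappa_{k-1}\le0$. It is multiplied by factors in $[\omega_0,\omega_1]\subset(0,1)$ until
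\begin{equation}\label{test}
f(x^k-\alpha g^k)\le\max_{\max\{0,k-m'\}\le j\le k}f(x^j)-\gamma\alpha\|g^k\|^2 ,
\end{equation}
where $\gamma\in(0,1)$ and $m'$ is the memory. Full convergence of such methods is the subject of \cite{QTPQ25}. We show that the test eventually stops interfering, even at a degenerate limit.

\begin{theorem}\label{idle}
For every $L>0$ there is $N=N(L,\oa,\gamma,\omega_0)$ with the following property. If $m'\ge N-1$ and the iterates converge to a critical point $\bar x$ with $0\preceq\nabla^2f(\bar x)\prec LI$, then the trial step size is accepted for all large $k$.
\end{theorem}

\begin{proof}
The trial points also converge to $\bar x$. For large $k$, the trial step size is at least $\min\{\oa,1/L\}$. By \eqref{basic}, every tested $\alpha\le2(1-\gamma)/L$ then satisfies \eqref{test}. So trial and accepted step sizes are eventually at least
\[
a:=\min\{\oa,\ 1/L,\ 2\omega_0(1-\gamma)/L\}.
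\]
Both satisfy H1 with $m=1$ and $\tau=1$. Take $N$ and $\eta$ from Proposition~\ref{GLL}, with $\gamma\oa$ in place of $\gamma$. For large $k$, the points $x^{k-N+1},\dots,x^k$ followed by the trial point form a convex $\eta$-run with $A=\nabla^2f(\bar x)$. The conclusion of that proposition implies \eqref{test}.
\end{proof}

\section{Conclusion}\label{sec5}

A max-type bound on the step sizes can replace a line search. With a cap on the step size and a cap on the step length, BB-type methods converge on nonconvex KL functions, with the rate exponents known for gradient descent. Neither cap can be dropped in general. The original method needs neither near a minimizer that satisfies the Polyak-{\L}ojasiewicz inequality.

The constants $M$, $\sigma$, $\Delta^*$ and $N$ come from a compactness argument. They are independent of the dimension, but they are not explicit and may be very poor when $\oa L$ is large. The results therefore do not explain the practical speed of the BB method. We have also not determined whether the uncapped rule of \cite{MM20} converges near every KL minimizer.

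\begin{thebibliography}{99}\small
\bibitem{AMA05} P.-A. Absil, R. Mahony, B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.} 16 (2005), 531--547.
\bibitem{AB09} H. Attouch, J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. \emph{Math. Program.} 116 (2009), 5--16.
\bibitem{Azmi20} B. Azmi, K. Kunisch. Analysis of the Barzilai--Borwein step-sizes for problems in Hilbert spaces. \emph{J. Optim. Theory Appl.} 185 (2020), 819--844.
\bibitem{BB88} J. Barzilai, J. M. Borwein. Two-point step size gradient methods. \emph{IMA J. Numer. Anal.} 8 (1988), 141--148.
\bibitem{Birgin00} E. G. Birgin, J. M. Mart\'inez, M. Raydan. Nonmonotone spectral projected gradient methods on convex sets. \emph{SIAM J. Optim.} 10 (2000), 1196--1211.
\bibitem{BDH19} O. Burdakov, Y.-H. Dai, N. Huang. Stabilized Barzilai--Borwein method. \emph{J. Comput. Math.} 37 (2019), 916--936.
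\bibitem{Dai03} Y.-H. Dai. Alternate step gradient method. \emph{Optimization} 52 (2003), 395--415.
\bibitem{DHSZ06} Y.-H. Dai, W. W. Hager, K. Schittkowski, H. Zhang. The cyclic Barzilai--Borwein method for unconstrained optimization. \emph{IMA J. Numer. Anal.} 26 (2006), 604--627.
\bibitem{DaiLiao02} Y.-H. Dai, L.-Z. Liao. R-linear convergence of the Barzilai and Borwein gradient method. \emph{IMA J. Numer. Anal.} 22 (2002), 1--10.
\bibitem{FMMR99} A. Friedlander, J. M. Mart\'inez, B. Molina, M. Raydan. Gradient method with retards and generalizations. \emph{SIAM J. Numer. Anal.} 36 (1999), 275--289.
\bibitem{FMR95} A. Friedlander, J. M. Mart\'inez, M. Raydan. A new method for large-scale box constrained convex quadratic minimization problems. \emph{Optim. Methods Softw.} 5 (1995), 57--74.
\bibitem{GLL86} L. Grippo, F. Lampariello, S. Lucidi. A nonmonotone line search technique for Newton's method. \emph{SIAM J. Numer. Anal.} 23 (1986), 707--716.
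\bibitem{Kanzow26} C. Kanzow, L. Lehmann. A nonmonotone descent method for optimization problems defined by upper-$\mathcal C^2$ functions over submanifolds. arXiv:2605.26909 (2026).
\bibitem{Kurdyka98} K. Kurdyka. On gradients of functions definable in o-minimal structures. \emph{Ann. Inst. Fourier} 48 (1998), 769--783.
\bibitem{Lan24} G. Lan, T. Li, Y. Xu. Projected gradient methods for nonconvex and stochastic optimization: new complexities and auto-conditioned stepsizes. Preprint (2024).
\bibitem{Lapucci26} M. Lapucci, D. Scuppa. Fully convergent projection-based methods with momentum under nonconvex geometric constraints. arXiv:2607.22510 (2026).
\bibitem{LiuDai01} W. Liu, Y.-H. Dai. Minimization algorithms based on supervisor and searcher cooperation. \emph{J. Optim. Theory Appl.} 111 (2001), 359--379.
\bibitem{Loj63} S. {\L}ojasiewicz. Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In \emph{Les \'Equations aux D\'eriv\'ees Partielles}, CNRS (1963), 87--89.
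\bibitem{MM20} Y. Malitsky, K. Mishchenko. Adaptive gradient descent without descent. In \emph{Proc. ICML} (2020).
\bibitem{Ou24} H. Ou, A. Themelis. Safeguarding adaptive methods: global convergence of Barzilai--Borwein and other stepsize choices. Preprint (2024).
\bibitem{QianPan23} Y. Qian, S. Pan. Convergence of a class of nonmonotone descent methods for Kurdyka--{\L}ojasiewicz optimization problems. \emph{SIAM J. Optim.} 33 (2023), 638--651.
\bibitem{QTPQ25} Y. Qian, T. Tao, S. Pan, H. Qi. GLL-type nonmonotone descent methods revisited under Kurdyka-{\L}ojasiewicz property. arXiv preprint (April 2025).
\bibitem{Raydan93} M. Raydan. On the Barzilai and Borwein choice of steplength for the gradient method. \emph{IMA J. Numer. Anal.} 13 (1993), 321--326.
\bibitem{Raydan97} M. Raydan. The Barzilai and Borwein gradient method for the large scale unconstrained minimization problem. \emph{SIAM J. Optim.} 7 (1997), 26--33.
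\bibitem{Rebjock25} Q. Rebjock, N. Boumal. Fast convergence to non-isolated minima: four equivalent conditions for $C^2$ functions. \emph{Math. Program.} (2025).
\bibitem{Ye25} Z. Ye, S. Ma, J. Yang, D. Zhou. A simple adaptive proximal gradient method for nonconvex optimization. Preprint (2025).
\bibitem{AdaBB} D. Zhou, S. Ma, J. Yang. AdaBB: adaptive Barzilai--Borwein method for convex optimization. \emph{Math. Oper. Res.} (2025).
\end{thebibliography}

\end{document}
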